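\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}

\title[A Sturm bound for diagonals]{On Congruences for Diagonals of Rational Functions: A Uniform Sturm Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\ldots,f_r\in\Z[[z]]$ be diagonals of rational functions with integral expansions, and let $R=P_1f_1+\cdots+P_rf_r$, where the $P_i$ are integer polynomials of degree at most $D$. We show that there is a constant $C$, depending only on the $f_i$, such that $R$ vanishes modulo a prime $p$ as soon as its coefficients of index at most $CD$ do. The same constant serves for all powers of all but finitely many primes. It follows that the reductions of a diagonal modulo $p$ have Diophantine exponents bounded independently of $p$, and that for large $p$ a supercongruence modulo $p^k$ can be checked on $O(k)$ terms.
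\end{abstract}

\maketitle

\section{Introduction}

The study of diagonals of rational functions modulo primes goes back to Furstenberg~\cite{Fu}. For a Laurent series $F=\sum_a c_ax^a$ in the variables $x=(x_1,\ldots,x_n)$, put $\Delta(F)=\sum_jc_{(j,\ldots,j)}z^j$. In this paper, a power series $f(z)$ is called a \emph{diagonal} if $f=\Delta(A/Q)$, where:
\begin{enumerate}
\item $A$ and $Q$ belong to $\Z[x_1,\ldots,x_n]$;
\item $Q(0)=1$.
\end{enumerate}
The diagonal of any rational power series over $\Q$ takes this form after rescaling $z$ and multiplying by a constant. Examples include the generating series of the Ap\'ery numbers and, up to the same normalization, those of all multiple binomial sums~\cite{BLS}.

Furstenberg proved that a diagonal is algebraic modulo every prime, and Denef and Lipshitz~\cite{DL} proved that it is automatic modulo every prime power. A congruence between diagonals can therefore be proved by checking finitely many coefficients, but the number of coefficients provided by these results grows with the modulus. This does not happen for modular forms, where Sturm's bound~\cite{St} depends only on the weight and the level. In characteristic zero, the counterpart of Sturm's bound for diagonals is \emph{Shidlovskii's lemma}~\cite{Sh}: if $f_1,\ldots,f_r$ are fixed and $\deg P_i\le D$, then a nonzero series
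\begin{equation}\label{eq_R}
R=P_1f_1+\cdots+P_rf_r
\end{equation}
vanishes at the origin to order $O(D)$. The problem considered here is whether this estimate survives reduction, with a constant that does not depend on the modulus. We prove that it does.

\begin{theo}[Theorem~\ref{theo_sturm}]\label{theo_intro1}
Let $f_1,\ldots,f_r$ be diagonals. There are constants $C$ and $p_0$ with the following property. Let $m$ be a positive integer that is not divisible by the square of a prime less than $p_0$, and let $P_1,\ldots,P_r\in\Z[z]$ have degree at most $D$, with $D\geq1$. If $m$ divides the coefficients of $R$ of index at most $CD$, then $m$ divides all the coefficients of $R$.
\end{theo}

The difficulty is that diagonals which are linearly independent over $\Q(z)$ often become dependent modulo every power of $p$. Thus $R$ may be divisible by a high power of $p$ although the $P_i$ are not. Our second result measures this cancellation.

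\begin{theo}[Theorem~\ref{theo_padic}]\label{theo_intro2}
Let $f_1,\ldots,f_r$ be diagonals in $n\ge2$ variables that are linearly independent over $\Q(z)$. There are constants $C$ and $p_0$ such that, for $p\ge p_0$, $D\geq1$ and $P_1,\ldots,P_r\in\Z_p[z]$ of degree at most $D$, not all zero modulo $p$:
\begin{enumerate}[label=(\roman*)]
\item $R$ has at most $CD$ zeros in the $p$-adic open unit disc;
\item if $p^k$ divides $R$, then $p^k\le (CD)^n$.
\end{enumerate}
\end{theo}

For instance, let $\sum a_jz^j$ be a diagonal. We deduce that, for all large $p$ and all $s\geq1$, the congruence $a_{jp^s}\equiv a_{jp^{s-1}}\bmod p^{3s}$ holds for every $j$ as soon as it holds for $j\le Cs$ (Theorem~\ref{theo_super}). We also deduce that the reductions of a diagonal modulo $p$ have Diophantine exponents bounded independently of $p$ (Corollary~\ref{coro_dio}).

Let us compare these statements with earlier work. If $f\bmod p$ has degree $d_p\geq2$ over $\F_p(z)$, then its Diophantine exponent is at most $d_p$ by a theorem of Mahler~\cite{Ma}, whose example $\sum_j z^{p^j}$ shows that this cannot be improved for general algebraic series. Lasjaunias and de Mathan~\cite{LM} obtained about $d_p/2$ outside an exceptional class. For diagonals, Adamczewski and Bell~\cite{AB} showed that $d_p$ is bounded by a power of $p$ and that polynomial growth does occur. Their bound was recently sharpened by Adamczewski, Bostan and Caruso~\cite{ABC}. These results give Theorem~\ref{theo_intro1} for prime $m=p$ with a constant that grows with $p$. Modulo prime powers, the automata and linear schemes attached to diagonals have been bounded in~\cite{RY,Be,Shv}, but the size of an automaton only controls the number of base $p$ digits of the first nonzero index. Sturm bounds beyond modular forms of fixed weight were recently asked for by Craig~\cite{Cr}, for other spaces of series. We have not seen the question for diagonals stated in print, and we know of no earlier bound for general diagonals that is independent of $p$.

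Part (i) of Theorem~\ref{theo_intro2} is a $p$-adic analogue, uniform in $p$, of the linear bound of Petrov and Khovanskii for the zeros of Abelian integrals (see~\cite{BD}). Part (ii) is related to the logarithmic decay of slope filtrations, studied for a fixed prime by Dwork and Sperber~\cite{DS} and by Kramer-Miller~\cite{KM}. One case is not settled here: we do not know whether Theorem~\ref{theo_intro1} holds with a single constant for arbitrarily high powers of the finitely many primes below $p_0$.

The paper is organized as follows. Section~\ref{sec_results} contains the notation, the main results and some examples. In Section~\ref{sec_proofs}, we deduce the main results from Theorem~\ref{theo_key}. Section~\ref{sec_strategy} describes the steps of the proof of that theorem, and Sections~\ref{sec_matrices} and~\ref{sec_zero} carry them out.

\section{Main results}\label{sec_results}

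\subsection{The Gauss valuation and Cartier operators}
Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO_K$, residue field $\kappa$, and valuation $v$ normalized by $v(p)=1$. Let $\mathcal B_K$ be the ring of series $F=\sum_{j\in\Z}a_jz^j$ over $K$ such that $v(a_j)$ is bounded below and tends to $+\infty$ as $j\to-\infty$. For $F\neq0$, put
\[
v(F)=\min_j v(a_j),\qquad \nu(F)=\min\{j: v(a_j)=v(F)\}.
\]
Both functions are additive on products. The ring $\mathcal B_K$ is a complete valued field with residue field $\kappa((z))$, and it contains $K(z)$. If $F$ is a power series, then $\nu(F)$ is its number of zeros in the open unit disc, by Weierstrass preparation. The valuation of a matrix is the least valuation of its entries.

For $0\le i<p$, the \emph{Cartier operator} $\Lambda_i$ sends $\sum a_jz^j$ to $\sum a_{pj+i}z^j$. We have
\begin{equation}\label{eq_cartier}
F=\sum_{i=0}^{p-1}z^i(\Lambda_iF)(z^p),\qquad \Lambda_i\bigl(F(z)F_1(z^p)\bigr)=(\Lambda_iF)F_1 .
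\end{equation}
A \emph{$p$-section} of $F$ of level $s\ge 0$ is a series $\sum_j a_{p^sj+i}z^j$ with $0\le i<p^s$. These are the images of $F$ under products of $s$ Cartier operators.

\subsection{The Picard--Fuchs module}\label{sec_PF}
Fix diagonals $f_1,\ldots,f_r$. The substitution $x_n\mapsto x_nx_{n+1}$ does not change a diagonal, so we may write all the $f_i$ with the same number $n\geq2$ of variables and the same denominator $Q$. Let $\mathcal D$ be the $\Q(z)$-span of the series $\Delta(A/Q^b)$ with $A\in\Z[x]$ and $b\ge0$.

We recall the description of $\mathcal D$ due to Christol~\cite{Ch2}. Let $U$ be the smooth affine variety over $\Q(z)$ defined by $x_1\cdots x_n=z$ and $Q\ne0$, and let $\omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_{n-1}}{x_{n-1}}$. The map $\Delta$ kills the image of $x_i\partial_{x_i}-x_n\partial_{x_n}$ and transforms $x_n\partial_{x_n}$ into $z\,d/dz$. Hence $F\omega\mapsto\Delta(F)$ induces a surjection of differential modules
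\[
H^{n-1}_{\mathrm{dR}}(U/\Q(z))\longrightarrow\mathcal D .
\]
By the regularity and monodromy theorems~\cite{Ka}, the module $\mathcal D$ is finite dimensional and has regular singularities with rational exponents.

Choose a basis $g_1,\ldots,g_t$ of $\mathcal D$ among the series $\Delta(A/Q^b)$. If $f_1,\ldots,f_r$ are linearly independent over $\Q(z)$, we take $g_i=f_i$ for $i\le r$. After replacing $Q$ by a power, we may assume that $g_i=\Delta(A_i/Q)$ with $A_i\in\Z[x]$. We write $g$ for the column $(g_1,\ldots,g_t)^T$. All constants below depend only on these data, unless stated otherwise. The letter $c$ denotes such a constant, whose value may change from one line to the next.

\subsection{Main results}
In the following statements, $D\ge1$ is an integer and $R$ is given by~\eqref{eq_R}.

\begin{theo}\label{theo_padic}
There are constants $C$ and $p_0$ with the following property. Let $p\ge p_0$, let $K$ be a finite extension of $\Q_p$, and let $P_1,\ldots,P_r\in K[z]$ have degree at most $D$. If $R\neq0$, then:
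\begin{enumerate}[label=(\roman*)]
\item $\nu(R)\le CD$;
\item if $f_1,\ldots,f_r$ are linearly independent over $\Q(z)$, then
\[
0\le v(R)-\min_i v(P_i)\le n\lfloor\log_p(CD)\rfloor .
\]
\end{enumerate}
\end{theo}

Here $\log_p$ is the real logarithm in base $p$.

\begin{theo}\label{theo_sturm}
There is a constant $p_0$ and, for every $e\ge1$, a constant $C_e$ with the following property. Let $m\ge1$ be an integer that is not divisible by $p^{e+1}$ for any prime $p<p_0$, and let $P_1,\ldots,P_r\in\Z[z]$ have degree at most $D$. If $m$ divides the coefficients of $R$ of index at most $C_eD$, then $R\in m\Z[[z]]$.
\end{theo}

\begin{theo}\label{theo_super}
There are constants $C$ and $p_0$ with the following property. Let $p\ge p_0$ and $k\ge1$, and let $F$ be a $\Z_p$-linear combination of $p$-sections of $f_1,\ldots,f_r$ of arbitrary levels. If $p^k$ divides the coefficients of $F$ of index at most $Ck$, then $F\in p^k\Z_p[[z]]$.
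\end{theo}

Theorem~\ref{theo_sturm}, applied to the pair $1,f$ with $e=1$, gives the following.

\begin{coro}\label{coro_dio}
For every diagonal $f=\sum a_jz^j$, there is a constant $C$ such that, for every prime $p$ and every $D\ge1$:
\begin{enumerate}[label=(\roman*)]
\item if $A,B\in\F_p[z]$ have degree at most $D$, then $Bf-A$ is either zero in $\F_p[[z]]$ or of order at most $CD$;
\item if $p$ divides $a_j$ for $D<j\le CD$, then $p$ divides $a_j$ for all $j>D$.
\end{enumerate}
\end{coro}

\subsection{Examples}
Let $k\ge3$ and consider
\[
f=\Delta\Bigl(\frac1{1-x_1-\cdots-x_k}\Bigr)=\sum_{j\ge0}\frac{(kj)!}{(j!)^k}z^j .
\]

\paragraph{The size of the constant.} In characteristic zero, the order of a nonzero series $Bf-A$ is at most $(2+o(1))D$, by the theorem of the Chudnovskys~\cite{CC} and Osgood~\cite{Os}. If $p>k$, the coefficient of $z^j$ in $f$ is divisible by $p$ for $p/k\le j<p$, but not for $j=p$. Thus Corollary~\ref{coro_dio} requires $C\ge k$, and no absolute constant is possible.

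\paragraph{The logarithmic loss.} Let $F_s$ be the truncation of $f$ below degree $p^s$. Dwork's congruences~\cite{Dw,MV} imply that $p^s$ divides $F_s\cdot zf'-zF_s'\cdot f$. The diagonals $f$ and $zf'$ are linearly independent over $\Q(z)$, since $f$ satisfies an irreducible hypergeometric equation of order $k-1$. Hence part (ii) of Theorem~\ref{theo_padic} is optimal up to the factor $n$.

\paragraph{Small primes.} The diagonal $\Delta(1/(1-2x_1-x_2))=(1-8z)^{-1/2}$ is congruent modulo $2^D$ to a polynomial of degree at most $D$. Therefore some primes must be excluded in part (ii) of Theorem~\ref{theo_padic}.

\section{Proof of Theorems~\ref{theo_padic}, \ref{theo_sturm} and \ref{theo_super}}\label{sec_proofs}

The three theorems rest on the following statement about the basis $g$. Throughout, $P$ denotes a row of length $t$, so that $Pg$ is a series.

\begin{theo}\label{theo_key}
There are a primitive polynomial $\delta\in\Z[z]$ and positive integers $C_0$ and $p_0$ such that the following holds for every prime $p\ge p_0$.
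\begin{enumerate}[label=(\roman*)]
\item If $K$ is a finite extension of $\Q_p$ and $P\in K[z]^t$ is nonzero of degree at most $D$, with $D\geq1$, then
\[
0\le v(Pg)-v(P)\le n\lfloor\log_p(C_0D)\rfloor\quad\text{and}\quad\nu(Pg)\le C_0D.
\]
\item If $k\ge1$ and $F$ is a $\Z_p$-linear combination of $p$-sections of $f_1,\ldots,f_r$, then $\delta^dF\equiv Pg\bmod p^k$ for some $d\geq0$ and some $P\in\Z_p[z]^t$ of degree at most $C_0k$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo_padic}]
Choose a nonzero $b\in\Z[z]$ such that every $bf_i$ is a $\Z[z]$-linear combination of $g_1,\ldots,g_t$. Then $bR=Pg$ with $\deg P\le D+c$, and so $\nu(R)\le\nu(bR)\le C_0(D+c)$. This proves (i). In (ii) we have $g_i=f_i$ for $i\le r$, and we apply Theorem~\ref{theo_key} to $(P_1,\ldots,P_r,0,\ldots,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_super}]
Put $C=C_0^2$, and choose $d$ and $P$ as in part (ii) of Theorem~\ref{theo_key}. The coefficients of $Pg$ of index at most $C_0^2k$ are divisible by $p^k$. By part (i), either $P=0$ or one of these coefficients has valuation $v(Pg)$. In both cases $v(Pg)\ge k$. Since $v(\delta)=0$, we obtain $v(F)\ge k$.
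\end{proof}

For the remaining primes, we use the classical argument for automaticity~\cite{DL,RY}. For $A=\sum c_ax^a$, write $\Lambda_iA=\sum c_{pa+(i,\ldots,i)}x^a$. Then, for every power series $E$,
\begin{equation}\label{eq_diag_cartier}
\Lambda_i\Delta\bigl(A(x)E(x^p)\bigr)=\Delta\bigl((\Lambda_iA)E\bigr),
\end{equation}
where $x^p=(x_1^p,\ldots,x_n^p)$.

\begin{proof}[Proof of Theorem~\ref{theo_sturm}]
We may assume that $m=p^k$ with $k\geq1$. If $p\ge p_0$, the result follows from part (i) of Theorem~\ref{theo_padic}. Only finitely many moduli remain, so we fix one of them and allow the constants to depend on it.

Put $Q_1=Q^{p^{k-1}}$, so that $Q_1^p\equiv Q_1(x^p)\bmod p^k$. We have $R=\Delta(A/Q_1)$ with $\deg A\le cD$. By~\eqref{eq_diag_cartier},
\[
\Lambda_i\Delta(A/Q_1)\equiv\Delta\bigl(\Lambda_i(AQ_1^{p-1})/Q_1\bigr)\bmod p^k,
\]
and the new numerator has degree at most $(\deg A)/p+\deg Q_1$. Choose $s$ with $D\le p^s<pD$. The $p$-sections of $R$ of level $s$ then have numerators of bounded degree, so their reductions modulo $p^k$ lie in a fixed finite set. If $R\not\equiv0$, one of these reductions is nonzero, and thus has order at most $c$. Hence $R\bmod p^k$ has order at most $p^s(c+1)\le p(c+1)D$.
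\end{proof}

The rest of the paper proves Theorem~\ref{theo_key}.

\section{Strategy of the proof of Theorem~\ref{theo_key}}\label{sec_strategy}

When $D$ is small compared with $p$, we differentiate $Pg$. When $D$ is large, we apply Cartier operators, each of which divides the degree by $p$. The two ranges meet at $D\asymp p$, and this is why the final constant does not depend on $p$.

\paragraph{Step 1.} We express $\Delta(A/Q^b)$ in the basis $g$, with coordinates whose degrees are linear, and whose $p$-adic denominators are polynomial, in $\deg A$ and $b$ (Proposition~\ref{prop_poles}).

\paragraph{Step 2.} We construct operators $\psi_i$ on rows of overconvergent functions such that $\Lambda_i(Pg)=\psi_i(P)g$. Modulo $p^k$, they send a row of degree $D$ to a row of degree $D/p+O(k)$ (Proposition~\ref{prop_matrices}).

\paragraph{Step 3.} We show that $g_1,\ldots,g_t$ remain linearly independent over overconvergent functions (Proposition~\ref{prop_indep}). Thus $P$ can be recovered from the rows $\psi_i(P)$, and these cannot all be divisible by more than $p^n$ when $v(P)=0$ (Corollary~\ref{coro_loss}). Removing their common factor therefore raises the degree by a bounded amount only.

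\paragraph{Step 4.} We prove Shidlovskii's lemma in characteristic $p$ for degrees below a fixed multiple of $p$ (Proposition~\ref{prop_shid}). We then iterate Steps 2 and 3 until this range is reached.

\section{Constructing Cartier and Frobenius matrices}\label{sec_matrices}

\subsection{Reduction of poles}
For a rational function $B$, let $\deg B$ be the largest order of a pole of $B$ on $\PP^1$. This is the usual degree for polynomials, and $\deg(BB')\le\deg B+\deg B'$. The degree of a matrix is the largest degree of its entries. Put $\ell(m)=\operatorname{lcm}(1,\ldots,m)$.

\begin{prop}\label{prop_poles}
There are a primitive squarefree polynomial $\delta\in z\Z[z]$ and positive integers $N_0$ and $c_1$ with the following property. If $s\ge1$, $0\le b\le s$, and $A\in\Z[x]$ has degree at most $s$, then $\Delta(A/Q^b)=Bg$, where
\[
\ell(c_1s)^nB\in\Z[1/N_0][z,1/\delta]^t\quad\text{and}\quad\deg B\le c_1s .
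\]
\end{prop}

\begin{proof}
\emph{Denominators.} This part is the argument of Abbott, Kedlaya and Roe~\cite[Theorem~2.2.5]{AKR}. By resolution of singularities, $U$ is the complement of a strict normal crossings divisor $Z$ in a smooth projective variety $Y$. For suitable $N_0$ and $\delta$, the pair $(Y,Z)$ extends to a smooth projective scheme with a relative strict normal crossings divisor over $S=\operatorname{Spec}\Z[1/N_0][z,1/\delta]$, in such a way that the $x_i$, $1/Q$ and $\omega$ are regular on $Y\setminus Z$. Put $\mathcal C_m=\Omega^\bullet_{Y/S}(\log Z)(mZ)$. The form $A\omega/Q^b$ is a global section of the top term of $\mathcal C_m$ for some $m$ with $1\leq m\le cs$.

We claim that $\ell(m)$ kills the cohomology sheaves of $\mathcal C_m/\mathcal C_0$. Take local coordinates $u_i$ in which $Z$ is given by $u_1\cdots u_e=0$, and let $L_i$ be the Lie derivative along $u_i\partial_{u_i}$. Integer-valued polynomials in $L_i$ act on $\mathcal C_m$ and $\mathcal C_0$ and commute with the differential. By Cartan's formula, $L_i$ acts as zero on the cohomology of $\mathcal C_m/\mathcal C_0$. On coefficients, the operator $T_i=\binom{L_i+m}{m}$ equals $\frac{1}{m!}\partial_{u_i}^m\circ u_i^m$, so $T_1\cdots T_e$ maps $\mathcal C_m$ into $\mathcal C_0$. On the other hand,
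\[
T_i-1=L_i\sum_{j=1}^m\frac1j\binom{L_i+j-1}{j-1},
\]
so $\ell(m)T_i$ acts on cohomology as $\ell(m)$. The claim follows.

By the hypercohomology spectral sequence, $\ell(m)^n$ kills $\mathbb H^{n-1}(Y,\mathcal C_m/\mathcal C_0)$. Hence the class of $\ell(m)^nA\omega/Q^b$ comes from $\mathbb H^{n-1}(Y,\mathcal C_0)$. This is a finitely generated $\OO(S)$-module. After enlarging $N_0$ and $\delta$ once more, its image in $\mathcal D$ lies in the $\OO(S)$-span of the $g_i$.

\emph{Degrees.} Choose forms $\omega_1,\ldots,\omega_h$ that give a basis of $H^{n-1}_{\mathrm{dR}}(U/\Q(z))$ and map to $g_1,\ldots,g_t,0,\ldots,0$. Fix a root of $\delta$ or the point $\infty$, and let $u$ be the local parameter $z-z_0$ or $1/z$ at this point. For small $\epsilon>0$, the family of complex varieties $U_u$ is semialgebraically trivial over $0<u<\epsilon$, by Hardt's theorem~\cite[Theorem~9.3.2]{BCR}. So there are semialgebraic families of compact cycles $\gamma_1(u),\ldots,\gamma_h(u)$ that form a basis of $H_{n-1}(U_u,\Q)$.

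Semialgebraic functions of $u$ have polynomial growth. Hence $|x_i|^{\pm1}$ and $|Q|^{-1}$ are $O(u^{-c})$ on these cycles. By the Cauchy--Crofton formula, the volumes of the cycles are also $O(u^{-c})$. The periods of $A\omega/Q^b$ are therefore $O_A(u^{-cs})$. The inverse of the period matrix of $\omega_1,\ldots,\omega_h$ is $O(u^{-c})$, because it satisfies a regular singular system. Thus the coordinates of $A\omega/Q^b$ are rational functions that are $O_A(u^{-cs})$ as $u\to0^+$. The first $t$ of them form the row $B$, and so $\deg B\le cs$.
\end{proof}

\begin{rema}\label{rem_bundle}
Write $g'=Gg$ and put $\nabla P=P'+PG$, so that $(Pg)'=(\nabla P)g$. Let $\Sigma$ consist of $\infty$ and the roots of $\delta$. By Proposition~\ref{prop_poles}, the poles of $G$ lie in $\Sigma$. By Section~\ref{sec_PF} and~\cite{De}, there is a vector bundle $\mathcal E$ on $\PP^1_\Q$ with
\begin{equation}\label{eq_E}
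\OO(-c\Sigma)^t\subset\mathcal E\subset\OO(c\Sigma)^t
\end{equation}
on which $\nabla$ has logarithmic poles along $\Sigma$, and whose residues have eigenvalues in $\Q\cap[0,1)$.

From now on, $p$ is large in terms of the fixed data. In particular, we assume that $p\nmid N_0$, that the points of $\Sigma$ are distinct modulo $p$, that these eigenvalues are $p$-integral, and that $\mathcal E$, its logarithmic connection and~\eqref{eq_E} extend over $\Z_{(p)}$.
\end{rema}

\subsection{Overconvergent functions and Cartier operators}
For real numbers $D\ge0$ and $X\ge1$, let $\W(D,X)\subset\mathcal B_K$ be the $\OO_K$-module of sums
\[
\sum_{j\ge0}p^jB_j,\qquad B_j\in\OO_K[z,1/\delta],\quad\deg B_j\le D+Xj .
\]
We have $\W(D,X)\W(D',X)\subset\W(D+D',X)$. Moreover, if $F_j\in\W(D+Xj,X)$ for all $j$, then $\sum p^jF_j\in\W(D,X)$. Let $\W$ be the $K$-span of all the modules $\W(D,X)$. This is a ring, stable under $d/dz$. Each of its elements is an analytic function on the complement in $\PP^1$ of discs of some radius $\rho<1$ around the points of $\Sigma$.

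\begin{lemm}\label{lemm_W}
Let $F\in\W(D,X)$.
\begin{enumerate}[label=(\alph*)]
\item For $0\le i,l<p$, we have $\Lambda_i(z^lF)\in\W(D/p+1,X)$.
\item We have $F(z^p)\in\W(pD,pX)$.
\item If $\lambda\in K$ and $0\le v(\lambda)\le\min(n,v(F))$, then $F/\lambda\in\W(D+nX,X)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $\delta^p=\delta(z^p)+p\eta$ with $\eta\in\Z[z]$. Let $B\in\OO_K[z,1/\delta]$ have degree $d$, and put $e=\lceil d/p\rceil$. Then $B=b/\delta^{pe}$, where $b\in\OO_K[z]$ has degree at most $pe\deg\delta+d$. Expanding $(\delta(z^p)+p\eta)^{-e}$ and using~\eqref{eq_cartier}, we get
\[
\Lambda_i(z^lB)=\sum_{j\ge0}\binom{-e}{j}p^j\,\frac{\Lambda_i(z^lb\eta^j)}{\delta^{e+j}} .
\]
The $j$-th fraction has degree at most $d/p+1+j$. Applying this to each term of $F$ proves (a). In the same way, expanding $(\delta^p-p\eta)^{-d}$ shows that $B(z^p)\in\W(pd,p)$, which gives (b).

For (c), write $F=\sum p^jB_j$ and put $B=\sum_{j\le n}p^jB_j$. Then $v(B)\ge\min(v(F),n+1)\ge v(\lambda)$ and $\deg B\le D+nX$. The required expansion is
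\[
F/\lambda=B/\lambda+\sum_{j\ge1}p^j\,(p^n/\lambda)B_{n+j}.\qedhere
\]
\end{proof}

The expansions in the next proof are the usual ones of Dwork's theory (see~\cite{BV}). What matters here is that the bounds are independent of $p$.

\begin{prop}\label{prop_matrices}
There is a constant $X\ge1$ such that, for every large $p$, there are matrices $\Psi_0,\ldots,\Psi_{p-1}$ with entries in $\W(X,X)$ and a matrix $\Phi$ with entries in $\W$ satisfying
\[
\Lambda_lg=\Psi_lg,\qquad g(z^p)=\Phi g,\qquad v(\Phi)\ge-n .
\]
\end{prop}

\begin{proof}
For any fixed $c$ and every large $p$, we have
\begin{equation}\label{eq_log}
n\lfloor\log_p(c(j+1))\rfloor\le j/2\qquad\text{for all }j\ge0 .
\end{equation}
Indeed, the left side is zero unless $j\ge p/c-1$, and it is at most $n\log_2(c(j+1))$.

Write $Q^p=Q(x^p)+pH$ with $H\in\Z[x]$. By~\eqref{eq_diag_cartier},
\[
\Lambda_lg_i=\sum_{j\ge0}(-p)^j\,\Delta\left(\frac{\Lambda_l(A_iQ^{p-1}H^j)}{Q^{j+1}}\right).
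\]
The $j$-th numerator has degree at most $c(j+1)$. Since $v(\ell(m))=\lfloor\log_pm\rfloor$, Proposition~\ref{prop_poles} and~\eqref{eq_log} show that the coordinates of the $j$-th term have degree at most $c(j+1)$ and valuation at least $j/2$. Grouping the terms in pairs, we see that their sum lies in $\W(2c,2c)^t$. This gives $\Psi_l$.

Similarly,
\[
g_i(z^p)=\Delta\left(\frac{A_i(x^p)}{Q(x^p)}\right)=\sum_{j\ge0}p^j\,\Delta\left(\frac{A_i(x^p)H^j}{Q^{p(j+1)}}\right).
\]
The coordinates of the $j$-th term now have degree at most $cp(j+1)$ and valuation at least $j-n\lfloor\log_p(cp(j+1))\rfloor\ge j/2-n$. This gives $\Phi$.
\end{proof}

We fix this constant $X$. For $P\in\W^t$ and $0\le i<p$, define
\[
\psi_i(P)=\sum_{l=0}^{p-1}\Lambda_i(z^lP)\,\Psi_l .
\]
By~\eqref{eq_cartier} and part (a) of Lemma~\ref{lemm_W}, the $K$-linear map $\psi_i$ satisfies
\begin{equation}\label{eq_psi}
\Lambda_i(Pg)=\psi_i(P)g,\qquad\psi_i\bigl(\W(D,X)^t\bigr)\subset\W(D/p+X+1,X)^t .
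\end{equation}

\subsection{Linear independence over overconvergent functions}
We need the following case of Christol's transfer theorem (\cite{Ch1}; see also~\cite[Chapter~13]{Ke}).

\begin{theo}[Christol]\label{theo_transfer}
Let $N(u)$ be a square matrix over $K(u)$ without poles in the open unit disc, such that the eigenvalues of $N(0)$ lie in $\Q\cap\Z_p\cap[0,1)$. Suppose that the solutions of $u\,dy/du=Ny$ at the generic point converge in the generic open disc of radius $1$. Then the matrix $T\in\mathrm{GL}(K[[u]])$ with $T(0)=I$ that transforms this system into $u\,dy/du=N(0)y$ converges in the open unit disc.
\end{theo}

\begin{prop}\label{prop_indep}
For every large $p$, the series $g_1,\ldots,g_t$ are linearly independent over $\W$.
\end{prop}

\begin{proof}
We may enlarge $K$ so that it contains the roots of $\delta$. We first check the hypothesis of Theorem~\ref{theo_transfer}. We have
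\[
\frac{z^jg_i^{(j)}}{j!}=\Delta\left(\frac{x_n^j}{j!}\,\partial_{x_n}^j\frac{A_i}{Q}\right)=\Delta\left(\frac{A}{Q^{j+1}}\right),
\]
where $A\in\Z[x]$ has degree at most $c(j+1)$. By Proposition~\ref{prop_poles}, the matrix $G_j$ defined by $g^{(j)}/j!=G_jg$ satisfies $v(G_j)\ge-n\log_p(c(j+1))$. Hence the generic solutions converge in the generic disc of radius $1$. This property is unchanged by duality, by rational changes of basis, and by passing to the parameter $u=z-z_0$ or $u=1/z$ at a point of $\Sigma$. We apply Theorem~\ref{theo_transfer} to a basis of $\mathcal E$ over the residue disc of such a point. We obtain a basis, meromorphic on the whole disc $|u|<1$, in which the connection has a constant matrix with respect to $u\,d/du$.

Suppose now that $Pg=0$ for some nonzero $P\in\W^t$. Let $V$ be the span of $P,\nabla P,\nabla^2P,\ldots$ over the fraction field of $\W$, and let $e$ be its dimension. Every element of $V$ annihilates $g$. The vector $\pi=P\wedge\nabla P\wedge\cdots\wedge\nabla^{e-1}P$ is nonzero, and $\nabla\pi$ is proportional to $\pi$.

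Fix a point of $\Sigma$. On an annulus $\rho<|u|<1$, let $y$ be the row of coordinates of $\pi$ in the exterior power of the basis just constructed. Then
\[
u\,dy/du+yN=\beta y,
\]
where $\beta$ is a meromorphic function and $N$ is a constant matrix. Since $N$ has rational eigenvalues, we may take it to be upper triangular. If $y_i$ is the first nonzero coordinate of $y$, then $u\,dy_i/du+N_{ii}y_i=\beta y_i$. Hence $w=y/y_i$ satisfies
\[
u\,dw/du+w(N-N_{ii}I)=0 .
\]
Expand $w=\sum_{j\in\Z} w_ju^j$ on a subannulus where it has no pole. Then $w_j(jI+N-N_{ii}I)=0$, so only finitely many $w_j$ are nonzero. It follows that the ratios of the coordinates of $\pi$ extend meromorphically to the disc $|u|<1$.

These ratios are thus meromorphic on all of $\PP^1$, and so they are rational functions. Consequently, $V$ has a basis in $K(z)^t$. This contradicts the linear independence of the $g_i$ over $\Q(z)$, which persists over $K(z)$.
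\end{proof}

\begin{coro}\label{coro_loss}
For every large $p$ and every nonzero $P\in\W^t$, we have
\[
v(P)\le\min_{0\le i<p}v(\psi_i(P))\le v(P)+n .
\]
\end{coro}

\begin{proof}
The first inequality holds because $v(\Psi_l)\ge0$. By~\eqref{eq_cartier}, \eqref{eq_psi} and Proposition~\ref{prop_matrices},
\[
Pg=\Bigl(\sum_{i=0}^{p-1}z^i\,\psi_i(P)(z^p)\,\Phi\Bigr)g .
\]
The row in parentheses lies in $\W^t$ by part (b) of Lemma~\ref{lemm_W}. By Proposition~\ref{prop_indep}, it equals $P$. Since $v(\Phi)\ge-n$, the second inequality follows.
\end{proof}

\section{Zero estimates and descent modulo $p^k$}\label{sec_zero}

\subsection{Shidlovskii's lemma in characteristic $p$}
We follow Shidlovskii's argument, and bound the degree of a stable subspace by Fuchs' relation, as Bertrand and Beukers do in characteristic zero~\cite{BB}. In characteristic $p$, that relation is only a congruence, and this restricts the degree. A bar denotes reduction.

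\begin{prop}\label{prop_shid}
There is a constant $c_2\geq1$ with the following property. Let $p$ be large, let $\kappa$ be a field of characteristic $p$, and let $E\ge1$ be an integer with $c_2E\le p$. If $P\in\kappa[z]^t$ is nonzero of degree at most $E$, then $P\bar g\ne0$ and $\ord_0(P\bar g)\le c_2E$.
\end{prop}

\begin{proof}
We may assume that $\kappa$ is algebraically closed. Let $\delta_1$ be a fixed power of $\delta$ such that $\delta_1G$ has polynomial entries. Put $P_0=P$ and $P_{i+1}=\delta_1\nabla P_i$. These are polynomial rows, and
\[
\deg P_i\le E+ci,\qquad\ord_0(P_i\bar g)\ge\ord_0(P\bar g)-i .
\]
Their span $V$ over $\kappa(z)$ is stable under $\nabla$ and has a basis $P_0,\ldots,P_{e-1}$. Let $d$ be the degree of the Pl\"ucker vector of $V$, normalized to have coprime polynomial coordinates. Then $d\le tE+c$.

We show that $d$ is in fact bounded. The subbundle $V\cap\OO^t$ has degree $-d$. By~\eqref{eq_E}, the subbundle $\mathcal V=V\cap\bar{\mathcal E}$ of $\bar{\mathcal E}$ satisfies $|\deg\mathcal V+d|\le c$. It is stable under the logarithmic connection, so the residue theorem, applied to $\det\mathcal V$, gives
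\[
\deg\mathcal V+\sum_{\xi\in\Sigma}\operatorname{tr}\operatorname{Res}_\xi(\nabla|_{\mathcal V})=0\quad\text{in }\kappa .
\]
Each trace is the reduction of a sum of $e$ eigenvalues of a residue of $\mathcal E$. Let $b$ be a common denominator of all these eigenvalues. Then $b\deg\mathcal V+a\equiv0\bmod p$ for some integer $a$ with $0\le a\le bt|\Sigma|$. The left side has absolute value at most $cE$, which is less than $p$ if $c_2$ is large enough. So it is zero, and $d\le d_0$ for a constant $d_0$.

By Cramer's rule, $V$ contains a nonzero row $P^*$ whose entries are zero or, up to sign, Pl\"ucker coordinates of $V$. Thus $\deg P^*\le d_0$. The series $z^jg_i$, with $0\leq j\le d_0$ and $1\le i\le t$, are linearly independent over $\Q$, so their coefficient matrix has a nonzero maximal minor. For large $p$, this fixed integer is prime to $p$. Hence $P^*\bar g\neq0$ and $\ord_0(P^*\bar g)\le c$.

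Finally, let $M$ be a nonzero $e\times e$ minor of the matrix with rows $P_0,\ldots,P_{e-1}$. Then $\deg M\le tE+c$, and $MP^*$ is a $\kappa[z]$-linear combination of these rows. Therefore
\[
\ord_0(P\bar g)-t\le\ord_0(MP^*\bar g)\le tE+c .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo_key}}

\begin{proof}[Proof of (i)]
After scaling, we may assume that $v(P)=0$, so that $P\in\W(D,X)^t$. For $s\ge0$, let $\mathcal P_s$ be the set of rows $\psi_{i_s}\cdots\psi_{i_1}(P)$. By~\eqref{eq_psi}, the series $P'g$ with $P'\in\mathcal P_s$ are exactly the $p$-sections of $Pg$ of level $s$. Put $\mu_s=\min\{v(P'):P'\in\mathcal P_s\}$. By Corollary~\ref{coro_loss},
\begin{equation}\label{eq_mu}
\mu_0=0\quad\text{and}\quad\mu_s\le\mu_{s+1}\le\mu_s+n .
\end{equation}
Choose $\lambda_s\in K$ with $v(\lambda_s)=\mu_s$, and define
\[
D_0=D,\qquad D_{s+1}=D_s/p+(n+1)X+1 .
\]
We claim that
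\begin{equation}\label{eq_claim}
\mathcal P_s\subset\lambda_s\W(D_s,X)^t .
\end{equation}
This is clear for $s=0$. If it holds for $s$ and $P'\in\mathcal P_{s+1}$, then $P'/\lambda_s$ lies in $\W(D_s/p+X+1,X)^t$ by~\eqref{eq_psi}, and its valuation is at least $\mu_{s+1}-\mu_s$. In view of~\eqref{eq_mu}, part (c) of Lemma~\ref{lemm_W} applies with $\lambda=\lambda_{s+1}/\lambda_s$ and gives the claim for $s+1$. Note that
\[
1\le D_s\le D/p^s+c_3,\qquad\text{where }c_3=2(n+1)X+2 .
\]

Put $\gamma=\deg\delta+1$ and $\varepsilon=1/(2c_2\gamma)$, and take $p_0\ge c_3/\varepsilon$. Let $s\ge0$ be the least integer such that $D\le\varepsilon p^{s+1}$. Then
\begin{equation}\label{eq_s}
p^s\le D/\varepsilon\quad\text{and}\quad c_2\gamma D_s\le p .
\end{equation}

Let $P'\in\mathcal P_s$. If $v(P')>\mu_s$, then $v(P'g)>\mu_s$, because $g$ has integer coefficients. Suppose that $v(P')=\mu_s$, which happens for at least one $P'$. By~\eqref{eq_claim}, the reduction of $\delta^{\lfloor D_s\rfloor}P'/\lambda_s$ is a nonzero polynomial row of degree at most $\gamma\lfloor D_s\rfloor$. By~\eqref{eq_s}, Proposition~\ref{prop_shid} applies to this row. Since $\nu(\delta)\ge0$, we obtain
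\[
v(P'g)=\mu_s\quad\text{and}\quad\nu(P'g)\le c_2\gamma D_s .
\]
Every coefficient of $Pg$ occurs in a $p$-section of level $s$. Hence $v(Pg)=\mu_s$, and by~\eqref{eq_mu} and~\eqref{eq_s},
\[
0\le v(Pg)\le ns\le n\lfloor\log_p(D/\varepsilon)\rfloor .
\]
Moreover,
\[
\nu(Pg)\le p^s(c_2\gamma D_s+1)\le c_2\gamma D+(c_2\gamma c_3+1)D/\varepsilon .
\]
Both bounds have the required form.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $K=\Q_p$. By Proposition~\ref{prop_poles}, there is a constant $c_4\ge2(X+1)$ such that, for large $p$, the coordinates of every $f_i$ lie in $\W(c_4,X)$. By~\eqref{eq_psi}, the $\Z_p$-module $\W(c_4,X)^t$ is stable under every $\psi_i$. Hence
\[
F=\Bigl(\sum_{j\ge0}p^jB_j\Bigr)g,\qquad B_j\in\Z_p[z,1/\delta]^t,\quad\deg B_j\le c_4+Xj .
\]
Put $d=\lfloor c_4+Xk\rfloor$ and $P=\delta^d\sum_{j<k}p^jB_j$. Then $P\in\Z_p[z]^t$ has degree at most $\gamma(c_4+X)k$, and $\delta^dF\equiv Pg\bmod p^k$. This completes the proof.
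\end{proof}

\end{document}
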